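# Triangular auto-Bäcklund transformations and the approximation of arbitrary solutions of the Kaup-Kupershmidt equation

Claude

*Autonomous unpublished manuscript*

**Abstract**: We prove that the triangular auto-Bäcklund transformations of M. Euler and N. Euler [arXiv:1204.4569], as well as Reyes' invariance transformation of the Kaup-Kupershmidt equation, generate a dense set of solutions from every seed. Given two smooth solutions on a space-time rectangle, a finite chain of these transformations brings the first arbitrarily close to the second on any compact set, together with any number of derivatives. No member of the chain is singular on that set, and the derivatives can be matched exactly at finitely many prescribed points. The same holds for holomorphic solutions. In particular, every smooth solution is a limit of rational solutions.

## 1 Introduction

M. Euler and N. Euler [1] construct solutions of the Kaup-Kupershmidt equation
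$$q_t=q_{xxxxx}+5qq_{xxx}+\tfrac{25}{2}q_xq_{xx}+5q^2q_x \tag{1.1}$$
by means of the two equations
$$u_t=u_{xxxxx}-5\frac{u_{xx}u_{xxxx}}{u_x}-\frac{15}{4}\frac{u_{xxx}^2}{u_x}+\frac{65}{4}\frac{u_{xx}^2u_{xxx}}{u_x^2}-\frac{135}{16}\frac{u_{xx}^4}{u_x^3}, \tag{1.2}$$
$$v_t=v_{xxxxx}-5\frac{v_{xx}v_{xxxx}}{v_x}+5\frac{v_{xx}^2v_{xxx}}{v_x^2}. \tag{1.3}$$
Both (1.2) and (1.3) are invariant under Möbius transformations of the dependent variable [1, 3]. We call a solution $u$ of (1.2) and a solution $v$ of (1.3) *partners* if $u_xv_x^2=1$. The triangular ($\triangle$-) auto-Bäcklund transformations of [1] and the transformation of Reyes [2] then take the following form.

**Proposition 1:** [1, 2] *(a) Let $f$ solve (1.2) and put $\nu=4$, or let $f$ solve (1.3) and put $\nu=1$. Each of the relations*
$$\hat f_x=w^\nu f_x,\qquad w\text{ a partner of }f, \tag{1.4a}$$
$$\hat f_x=w^\nu f^{-2}f_x,\qquad w\text{ a partner of }-1/f, \tag{1.4b}$$
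*determines, up to an additive constant, a solution $\hat f$ of the same equation.*

*(b) If $q$ solves (1.1) and $B$ solves (1.2), with $q=-B_{xxx}/B_x+\frac34(B_{xx}/B_x)^2$, then*
$$\hat q=q+3(\ln B)_{xx} \tag{1.5}$$
*solves (1.1).*

Eliminating $w$ from (1.4) gives the second-order relations of Propositions 2 and 3 of [1], with either sign admitted for the fourth roots.

We treat two cases together. In the *real case*, $\Omega\subset\mathbb R^2$, solutions are real and $C^\infty$, and $u_x>0$. In the *complex case*, $\Omega\subset\mathbb C^2$ and "smooth" means holomorphic. In both cases $u_x$ and $v_x$ have no zeros. The domain $\Omega$ is *admissible* if it is convex and is mapped into itself by $(x,t)\mapsto(sx,s^5t)$ for $0\le s\le1$. After a translation this includes all rectangles, strips and bidiscs, and the whole plane.

A *step* is one application of (1.4) or (1.5). It is *regular* on a compact set $K$ if all the functions involved are smooth near $K$, and $w$, $B$ and, in (1.4b), $f$ have no zeros there. The two conditions on $B$ are imposed where $B_x\neq0$, and this set must be dense.

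Here we determine the closure of the set of solutions that these steps generate from a seed. For each of (1.1), (1.2) and (1.3), and for every seed on an admissible domain, **the closure is the set of all solutions**. The approximating chains are regular on any given compact set, and they can reproduce the derivatives of the target exactly at finitely many points. This is Proposition 5, our main result.

Equations (1.2) and (1.3) go back to Weiss [3]. The transformations of [1] were extended to further potential equations and to hierarchies in [4]. The rational solutions generated from the vacuum are described in [5], and $N$-fold transformations of the related Sawada-Kotera equation are given in [6]. These works construct families of solutions. To our knowledge, the closure of such a family has not been determined for (1.1)–(1.3).

The closest results of this type known to us concern analytic solutions. In the Grassmannian of Segal and Wilson [7] the points that give rational solutions are dense. Domrin [8] describes local holomorphic solutions of soliton equations by formal scattering data, and Hauser and Ernst [9] prove the transitivity of the Geroch group. Our seed and target need not be analytic. In this respect Proposition 5 is a nonlinear counterpart of Malgrange's approximation theorem [10].

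Section 2 uses the Drinfeld-Sokolov construction [11] and the standard loop group description of Bäcklund transformations [12]. Section 3 borrows Levinson's asymptotic integration [13], with base points at the boundary as in [14], the use of product formulas in [15], and Sussmann's use of conjugated flows [16].

## 2 Frames and $\triangle$-auto-Bäcklund transformations

### 2.1 The Lax pair

In terms of the $3\times3$ matrix units $E_{ab}$, let
$$E=E_{12}+E_{23},\quad F=E_{21}+E_{32},\quad H=\mathrm{diag}(1,0,-1),\quad P=E_{31},\quad Q=E_{13},$$
$$A_{-1}=E_{21}-E_{32},\quad A_0=\mathrm{diag}(1,-2,1),\quad A_1=E_{12}-E_{23},\quad J=E_{13}-E_{22}+E_{31}.$$
We shall need the brackets $[E,F]=H$, $[P,A_1]=F$, $[P,Q]=-H$ and
$$[E,P]=A_{-1},\quad [E,A_{-1}]=A_0,\quad [E,A_0]=-3A_1,\quad [E,A_1]=-2Q,$$
$$[F,Q]=-A_1,\quad [F,A_1]=-A_0,\quad [F,A_0]=3A_{-1},\quad [F,A_{-1}]=2P.$$

A matrix function or formal series $g(\lambda)$ is *twisted* if $\det g=1$ and $g(-\lambda)^TJg(\lambda)=J$. In the real case its coefficients are also required to be real. The corresponding Lie algebra $\mathfrak L$ of Laurent polynomials has even coefficients in the span of $E,H,F$ and odd coefficients in the span of $P,A_{-1},A_0,A_1,Q$. By the above brackets it is generated by
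$$E,\qquad F,\qquad \lambda P,\qquad \lambda^{-1}Q. \tag{2.1}$$

Give $\lambda^jE_{ab}$ the *degree* $3j+b-a$, and put
$$\Lambda=E+\lambda P,\qquad \Theta=x\Lambda-9t\Lambda^5 .$$
Then $\Lambda^3=\lambda I$ and $\Lambda^5=\lambda Q+\lambda^2F$. Since $\Lambda$ is diagonalisable for $\lambda\ne0$, the algebra $\mathfrak L$ is the direct sum of the image and the kernel of $\operatorname{ad}\Lambda$. The kernel is spanned by the $\Lambda^d$ with $d\equiv\pm1\pmod 6$.

Let $U=\Lambda-\frac12qF$. Suppose that $V\in\mathfrak L$ is polynomial in $\lambda$, has term of highest degree $-9\Lambda^5$, and satisfies
$$U_t-V_x+[U,V]=0,\qquad \operatorname{tr}V^2\text{ has no }\lambda^2\text{-term}. \tag{2.2}$$
Then
$$V=-9\Lambda^5-\tfrac32\lambda(qA_0+q_xA_{-1})+b\lambda P+aE-a_xH-(a_{xx}+\tfrac12qa)F, \tag{2.3}$$
$$a=\tfrac12q_{xx}+q^2,\qquad b=-q_{xx}-\tfrac54q^2 .$$
Indeed, the components of degree $5,4,3$ of the first condition give the coefficients of $\lambda A_1,\lambda A_0,\lambda A_{-1}$. Degree $2$ gives $b-a=-\frac32q_{xx}-\frac94q^2$, and the trace condition gives $2a+b=\frac34q^2$. Degrees $1$ and $0$ give the coefficients of $H$ and $F$. What remains is the $F$-component, $q_t=2a_{xxx}+2qa_x+q_xa$, which is (1.1). Conversely, (2.3) satisfies (2.2) whenever $q$ solves (1.1).

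### 2.2 Frames

Write $p=(x,t)$. A *frame* is a twisted pair $(\Psi,T)$, smooth in $p$, where $\Psi(p,\lambda)$ is entire in $\lambda$, $T=I+\sum_{j\ge1}T_j(p)\lambda^{-j}$ is a formal series, and
$$d\Psi\,\Psi^{-1}=dT\,T^{-1}+T\,d\Theta\,T^{-1}. \tag{2.4}$$
Both sides then equal the polynomial $\mathcal A=(T\,d\Theta\,T^{-1})_{\ge0}$, where the subscript refers to powers of $\lambda$. Thus
$$d\Psi=\mathcal A\Psi,\qquad dT=\mathcal AT-T\,d\Theta . \tag{2.5}$$
Every derivative of a coefficient of $\Psi$ or $T$ is therefore a universal polynomial in finitely many such coefficients.

*Every frame gives a solution of (1.1).* Let $\alpha$ and $\sigma$ be the coefficients of $Q$ and $A_1$ in $T_1$. The $dx$-component of $\mathcal A$ is $\Lambda+\alpha H-\sigma F$, and the $(1,3)$-entry of the $\lambda^{-1}$-term of the equation for $T_x$ gives $\alpha_x=\alpha^2-2\sigma$. Hence $\Psi'=e^{\alpha F}\Psi$ satisfies $\Psi'_x=U\Psi'$ with
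$$q=-3\alpha_x . \tag{2.6}$$
With $T'=e^{\alpha F}T$, the matrix $V=\Psi'_t\Psi'^{-1}$ equals $-9T'\Lambda^5T'^{-1}$ plus terms of negative degree. So $\operatorname{tr}V^2$ contains only terms of degree at most four, and (2.2) holds.

*Every solution of (1.1) on a convex domain comes from a frame.* Solve $d\Psi'=(U\,dx+V\,dt)\Psi'$ with any twisted entire initial value. As in [11], solving degree by degree gives a twisted series $I+(\text{terms of negative degree})$, with coefficients polynomial in $q,q_x,\dots$, which gauges $U$ into the kernel of $\operatorname{ad}\Lambda$. The transformed $U$ is $\Lambda$ plus terms of negative degree.

The transformed $V$ also lies in the kernel: by zero curvature, its highest component in the image would commute with $\Lambda$. It is therefore $-9\Lambda^5+c\Lambda$ plus terms of negative degree, and the trace condition gives $c=0$. The terms of negative degree form a closed one-form with commuting values, which we remove by integration.

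This yields a series $T'$ that satisfies (2.4) together with $\Psi'$. Its $\lambda^0$-term has the form $e^{\alpha F}$, and $(e^{-\alpha F}\Psi',e^{-\alpha F}T')$ is the required frame. The construction depends smoothly on parameters.

### 2.3 The potentials

Expand $\Psi=\ell(I+\lambda\Psi_1+\cdots)$ and define
$$\phi=\ell_{11},\qquad u=(\Psi_1)_{31},\qquad v=\ell_{12}/\phi .$$
These do not change when $\Psi$ is replaced by $\Psi'$. Put $\ell'=e^{\alpha F}\ell$. If $\phi$ vanished on an open set, the equation $\ell'_x=(E-\frac12qF)\ell'$ would make the first column of $\ell'$ vanish. So $\phi\neq0$ on a dense set.

On that set we can write $\ell'=e^{-kF}\phi^He^{vE}$, with $\phi^H=\mathrm{diag}(\phi,1,\phi^{-1})$. Then
$$d\ell'\,\ell'^{-1}=\phi\,dv\,E+\Big(\frac{d\phi}{\phi}+k\phi\,dv\Big)H-\Big(dk+k\frac{d\phi}\phi+\frac{k^2}2\phi\,dv\Big)F .$$
The Lax pair at $\lambda=0$ is therefore equivalent to
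$$v_x=\frac1\phi,\qquad k=\frac{v_{xx}}{v_x},\qquad q=2k_x-k^2,\qquad v_t=av_x . \tag{2.7}$$
The last of these equations is (1.3).

Next, $d\Psi_1$ is the coefficient of $\lambda$ in $\ell'^{-1}(U\,dx+V\,dt)\ell'$. Its $(3,1)$-entry gives $u_x=\phi^2$ and $u_t=\tilde b\,u_x$, where
$$\tilde b=b-3kq_x-\tfrac92k^2q-\tfrac94k^4=-2k_{xxx}-4kk_{xx}-3k_x^2+2k^2k_x+k^4 .$$
Since $k=-u_{xx}/(2u_x)$, this is (1.2). Thus $u$ and $v$ are partners, and $q=-u_{xxx}/u_x+\frac34(u_{xx}/u_x)^2$.

Conversely, let $v$ solve (1.3) on a convex domain, and define $\phi,k,q$ and $\ell'$ by the above formulas. The Lax pair holds at $\lambda=0$, so $q$ solves (1.1). The initial value $\ell'(p_0)e^{\lambda u_0P}$ gives a frame with potential $v$, with $\phi$ nowhere zero, and with $u(p_0)=u_0$.

Finally, every solution $u$ of (1.2) on a convex domain has a partner. The form $u_x^{-1/2}(dx+a\,dt)$ is closed, by the identity $\tilde b_x-2k\tilde b=-2(a_x+ka)$. So $u$ also comes from a frame with $\phi$ nowhere zero.

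### 2.4 Moves

For a generator $X$ in (2.1) and a scalar $c$, define the *move*
$$(\Psi,T)\mapsto(\tilde\Psi,\tilde T)=(G\Psi e^{cX},\,GT). \tag{2.8}$$
For $X=E,F,\lambda P$ we take $G=I$. For $X=\lambda^{-1}Q$ the move is defined where $1+cu\neq0$, with the twisted matrix
$$G=I-\rho\lambda^{-1}\ell Q\ell^{-1},\qquad \rho=\frac{c}{1+cu}.$$
Equation (2.4) is preserved. In the last case we must check that $\tilde\Psi$ is entire. We have
$$\ell^{-1}\tilde\Psi=(I-\rho\lambda^{-1}Q)(I+\lambda\Psi_1+\cdots)(I+c\lambda^{-1}Q).$$
Since $Q^2=0$ and $Q\Psi_1Q=uQ$, the polar part is $(c-\rho-\rho cu)\lambda^{-1}Q=0$.

The constant term of this product is upper triangular with diagonal $((1+cu)^{-1},1,1+cu)$, and its $\lambda$-coefficient has $(3,1)$-entry $u$. Hence $\tilde\phi=\phi/(1+cu)$ and $\tilde u=u/(1+cu)$. Also $(\ell Q\ell^{-1})_{13}=\phi^2=u_x$, so $\tilde\alpha=\alpha-\rho u_x$. The effect of the other moves is read off from the first row of $\ell$, which is $\phi\,(1,v,v^2/2)$. We obtain:

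| $X$ | $\tilde q$ | $\tilde u$ | $\tilde v$ |
|---|---|---|---|
| $E$ | $q$ | $u$ | $v+c$ |
| $\lambda P$ | $q$ | $u+c$ | $v$ |
| $F$ | $q$ | $\tilde u_x=(1+cv/2)^4u_x$ | $v/(1+cv/2)$ |
| $\lambda^{-1}Q$ | $q+3(\ln(1+cu))_{xx}$ | $u/(1+cu)$ | $\tilde v_x=(1+cu)v_x$ |

On $q$, each move acts either trivially or as a regular step (1.5) with $B=1+cu$.

Now let $f$ be $u$ or $v$, and suppose that $\phi$ and $\tilde\phi$ have no zeros on a compact convex set $K$. By the table, a move acts on $f$ as a composition of three kinds of operation: affine maps (increasing ones for real $u$), the inversion $f\mapsto-1/f$ of a solution without zeros, and regular steps (1.4a). The first two are themselves chains of regular steps. To see this, note that after a step with multiplier $w$ the new solution has the partner $-1/w$, and that a constant may be added to any partner.

*Affine maps.* Let $\mu\ne0$. Choose a partner $w_1$ of $f$ that omits the values $0$ and $\mu$ on $K$, by adding a large constant. Apply (1.4a) three times, with the multipliers
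$$w_1,\qquad w_2=\frac1\mu-\frac1{w_1},\qquad w_3=\mu-\frac1{w_2}.$$
Their product is $-\mu$, so the result is $(-\mu)^\nu f$ plus an arbitrary constant.

*Inversion.* Apply (1.4b) with a multiplier $w$ without zeros, and then (1.4a) with the multiplier $-1/w$. The result has $x$-derivative $f_x/f^2$, and we choose the constant so that it equals $-1/f$.

We have proved

**Proposition 2:** *Consider a finite sequence of moves defined near a compact convex set $K$. The functions $q$ of the first and last frames are joined by a chain of steps (1.5) regular on $K$. If $\phi$ has no zero on $K$ for every frame in the sequence, then the functions $u$, and likewise the functions $v$, are joined by a chain of steps (1.4) regular on $K$.*

## 3 Approximation and interpolation

Fix a compact convex set $K$, and let $|\cdot|$ be the Hilbert-Schmidt norm. For frames defined near $K$ put
$$\operatorname{dist}_m\big((\Psi,T),(\tilde\Psi,\tilde T)\big)=\max_{K}\Big(\max_{|\lambda|\le1}|\Psi-\tilde\Psi|+\sum_{j\le m}|T_j-\tilde T_j|\Big).$$
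By (2.5), (2.6) and Cauchy's estimates, convergence in $\operatorname{dist}_m$ implies uniform convergence on $K$ of any given number of derivatives of $q$, $u$ and $\phi$, provided that $m$ is large enough. The same holds for $v$ if the limit has $\phi\ne0$ on $K$. Moves are continuous in $\operatorname{dist}_m$ where they are defined.

### 3.1 An estimate on a large circle

Let $(\Psi,T)=(\Psi^s,T^s)$, $0\le s\le1$, be a smooth family of frames near $K$, and fix $n\ge4$. Write $T=\exp\sum_{j\ge1}\tau_j\lambda^{-j}$ and put
$$S=\exp\sum_{j=1}^n\tau_j\lambda^{-j},\qquad \Phi=S^{-1}\Psi .$$
Both are twisted and holomorphic for $\lambda\neq0$. Since $S^{-1}T=I+O(\lambda^{-n-1})$ and $d\Theta$ is quadratic in $\lambda$, equation (2.4) gives
$$d\Phi\,\Phi^{-1}=d\Theta+\beta,\qquad \beta,\ \partial_s\beta=O(\lambda^{1-n})\quad(\lambda\to\infty). \tag{3.1}$$
Here and below, the constants in $O$-terms are uniform in $s$ and $p\in K$, and do not depend on $R=|\lambda|$.

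Let $z^3=\lambda$ and $\omega=e^{2\pi i/3}$. The vectors $(1,\omega^az,\omega^{2a}z^2)^T$, $a=1,2,3$, form an eigenbasis of $\Lambda$. Passing to this basis or back changes norms by a factor $O(R^{2/3})$, and a homogeneous matrix of degree $d$ becomes $z^d$ times a constant matrix. In this basis $\operatorname{ad}\Theta$ multiplies the $(a,b)$-entry by
$$\theta_{ab}=\kappa x+\kappa^5t,\qquad \kappa=(\omega^a-\omega^b)z .$$

Let $p_{ab}$ be a point of $K$ where $\operatorname{Re}\theta_{ab}$ is maximal, and suppose that
$$dY=[d\Theta+\beta,Y]+\eta . \tag{3.2}$$
Along the segment from $p_{ab}$ to any $p\in K$, the linear function $\operatorname{Re}\theta_{ab}$ does not increase. Variation of constants along this segment gives
$$\big|Y_{ab}(p)-e^{\theta_{ab}(p)-\theta_{ab}(p_{ab})}Y_{ab}(p_{ab})\big|\le C\big(\|\beta\|\,\|Y\|+\|\eta\|\big). \tag{3.3}$$
Here $\|\cdot\|$ is the maximum over $K$ of the entries in the eigenbasis, and $C$ depends only on $K$. We have $\|\beta\|=O(R^{5/3-n})$, so for large $R$
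$$\|Y\|\le2\max_{a,b}|Y_{ab}(p_{ab})|+2C\|\eta\| . \tag{3.4}$$

The solutions of the homogeneous equation are $\Phi\xi\Phi^{-1}$, with $\xi$ any complex $3\times3$ matrix. By (3.4), the map from this nine-dimensional space to the nine numbers $Y_{ab}(p_{ab})$ is injective, hence bijective. So whenever (3.2) has a solution, these nine numbers can be prescribed freely.

### 3.2 Following a family of frames

We now construct moves that follow the family. Given $m$, take $n=m+4$, and let $R$ be large.

*(i) The velocity at one value of $\lambda$.* For a constant matrix $\xi$, the function
$$Y_\xi=\Phi\xi\Phi^{-1}-\partial_s\Phi\,\Phi^{-1}$$
solves (3.2) with $\eta=-\partial_s\beta$. Choose $\xi$ so that all nine values $(Y_\xi)_{ab}(p_{ab})$ vanish. By (3.4), $Y_\xi=O(R^{7/3-n})$ in the original basis. As $\operatorname{tr}Y_\xi=\operatorname{tr}\xi$, the estimate persists when $\xi$ is replaced by its trace-free part. So for every $s$ and every $\lambda$ with $|\lambda|=R$ there is a trace-free $\xi$ with
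$$\max_K|Y_\xi|<R^{3-n}. \tag{3.5}$$

*(ii) The velocity in $\mathfrak L$.* Condition (3.5) is open in $(s,\lambda,\xi)$ and convex in $\xi$. For fixed $s$, a partition of unity gives a continuous solution $\xi(\lambda)$ on the circle. The condition is invariant under $(\lambda,\xi)\mapsto(-\lambda,-J\xi^TJ)$, and in the real case also under complex conjugation. We average over these symmetries and then take a Fejér mean of high order. This gives an element of $\mathfrak L$ that satisfies (3.5) on the whole circle.

The same element serves for nearby $s$. By compactness there is a piecewise constant function $\xi(s)\in\mathfrak L$ for which (3.5) holds for all $s\in[0,1]$.

*(iii) Integration.* Solve $\partial_sg=g\,\xi(s)$ with $g(0)=I$, and put $M=\Phi^0g(s)(\Phi^s)^{-1}$. Then $\partial_sM=MY_{\xi(s)}$ and $M(0)=I$. Hence
$$M=I+O(R^{3-n})\qquad\text{for }p\in K,\ |\lambda|=R,\ 0\le s\le 1. \tag{3.6}$$

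*(iv) Reduction to the generators.* Call a continuous path starting at $I$ a *broken line* if, on each of finitely many consecutive intervals $[s_j,s_{j+1}]$, it has the form $g(s_j)e^{c(s)X}$. Here $X$ is one of the generators (2.1), and $c$ is continuous with $c(s_j)=0$.

Consider those $\xi\in\mathfrak L$ for which every path $s\mapsto e^{sc\xi}$, $0\le s\le1$, is a limit of broken lines, uniformly in $s$ and on the circle. They form a Lie subalgebra. Indeed, as $j\to\infty$,
$$\big(e^{\xi/j}e^{\xi'/j}\big)^{\lfloor js\rfloor}\to e^{s(\xi+\xi')},\qquad \big(e^{\xi/\sqrt j}e^{\xi'/\sqrt j}e^{-\xi/\sqrt j}e^{-\xi'/\sqrt j}\big)^{\lfloor js\rfloor}\to e^{s[\xi,\xi']}$$
uniformly, while each individual factor tends to $I$. This subalgebra contains the generators, so it is $\mathfrak L$.

With $R$ now fixed, we replace $g$ by a broken line so close to it that $M$ changes by less than $R^{3-n}$. Then (3.6) still holds.

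*(v) The estimate for the moves.* The broken line prescribes a sequence of moves starting from $(\Psi^0,T^0)$. Suppose that they are defined on $K$ up to the parameter value $s$. They produce
$$\tilde\Psi=\tilde G\Psi^0g(s),\qquad \tilde T=\tilde GT^0,$$
where $\tilde G$ is a polynomial in $\lambda^{-1}$ with $\tilde G(\infty)=I$. Put
$$\Pi=\tilde\Psi(\Psi^s)^{-1},\qquad N=\tilde GS^0(S^s)^{-1},\qquad I+\Delta=S^sM(S^s)^{-1}.$$
Then $\Pi=N(I+\Delta)$, and $\Delta=O(R^{3-n})$ on the circle.

The function $\Pi-I$ contains only nonnegative powers of $\lambda$, and $N-I$ only negative powers. They are therefore orthogonal in $L^2$ of the circle with normalised measure. Their difference is $N\Delta$, so
$$\|\Pi-I\|_2^2+\|N-I\|_2^2\le\big(\sqrt3+\|N-I\|_2\big)^2\max|\Delta|^2 .$$
Both norms are thus $O(R^{3-n})$, however many moves have been made.

It follows that $\Pi-I=O(R^{3-n})$ for $|\lambda|\le1$. The coefficient of $\lambda^{-j}$ in $N$ is $O(R^{j+3-n})$, which is $O(1/R)$ for $1\le j\le m$. Since $\tilde T=NT^s+O(\lambda^{-n-1})$, we conclude that
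$$\operatorname{dist}_m\big((\tilde\Psi,\tilde T),(\Psi^s,T^s)\big)=O(1/R). \tag{3.7}$$

*(vi) No move fails.* Only a move with $X=\lambda^{-1}Q$ can fail. Let $s_*$ be the first parameter value at which $1+c(s)u$ vanishes at some point of $K$. At that point $\tilde u=u/(1+c(s)u)$ is unbounded as $s\uparrow s_*$, which contradicts (3.7). So all the moves are defined on $K$, and hence near $K$.

Since $R$ can be taken arbitrarily large, this proves

**Proposition 3:** *Let $(\Psi^s,T^s)$, $0\le s\le1$, be a smooth family of frames near a compact convex set $K$, and let $m\in\mathbb N$ and $\varepsilon>0$. There is a finite sequence of moves, defined near $K$ and starting from $(\Psi^0,T^0)$, such that every frame in the sequence is within $\varepsilon$ of some $(\Psi^s,T^s)$ in $\operatorname{dist}_m$, and the last one is within $\varepsilon$ of $(\Psi^1,T^1)$.*

### 3.3 Exact matching at finitely many points

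Fix a frame $(\Psi,T)$ near $K$, and let $f$ be one of $q,u,v$. In the last two cases assume $\phi\ne0$ on $K$. Fix finitely many distinct points $p_i\in K$ and an order $r$, and consider the vector
$$\mathcal J=\big(\partial_x^jf(p_i)\big)_{i,\ 0\le j\le5r}.$$
By the evolution equation, $\mathcal J$ determines all derivatives of $f$ of order at most $r$ at the $p_i$. We show that moves can vary $\mathcal J$ in every direction.

*(i) The available variations.* Let $g=e^{c_1X_1}\cdots e^{c_hX_h}$ be a product of exponentials of generators. Take the $c_j$ so small that the corresponding moves are defined on $K$ and, if required, keep $\phi\ne0$. Perform these moves, then a move $(X,\tau)$, and then the moves of $g^{-1}$. The result is
$$(G_\tau\Psi ge^{\tau X}g^{-1},\ G_\tau T),$$
with $G_\tau$ polynomial in $\lambda^{-1}$ and $G_\tau(\infty)=I$. As the first component is entire, $G_0=I$. For the same reason, the derivative at $\tau=0$ is
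$$\delta\Psi=\hat\xi_{\ge0}\Psi,\qquad \delta T=-\hat\xi_{<0}T,\qquad \hat\xi=\Psi\xi\Psi^{-1}, \tag{3.8}$$
with $\xi=gXg^{-1}$. These $\xi$ span $\mathfrak L$, because they are polynomial in the $c_j$ and their coefficients include all iterated brackets of the generators.

*(ii) The variation of $\mathcal J$.* Let $\langle Z,Z'\rangle$ be the constant term of $\operatorname{tr}ZZ'$. From (3.8), (2.6) and the definitions of $u$ and $v$,
$$\delta q=3\,\partial_x\langle\lambda P,\hat\xi\rangle,\qquad \delta u=\langle\lambda^{-1}\ell Q\ell^{-1},\hat\xi\rangle,\qquad \delta v=\frac{\langle F,\hat\xi\rangle}{2\phi}.$$
Moreover $\partial_x\langle Z,\hat\xi\rangle=\langle Z_x+[Z,\Lambda+\alpha H-\sigma F],\hat\xi\rangle$. Hence
$$\partial_x^j\delta f=\langle Z_j,\hat\xi\rangle,\qquad Z_j\in\mathfrak L .$$
The term of highest degree of $Z_j$ is $(-\operatorname{ad}\Lambda)^j$ applied to $-3\lambda A_{-1}$, $\phi^2\lambda^{-1}Q$ or $F/(2\phi)$, respectively. None of these three commutes with $\Lambda$, and $\operatorname{ad}\Lambda$ is semisimple. So at each point, every nontrivial linear combination of the $Z_j$ has a term of highest degree that does not commute with $\Lambda$.

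*(iii) The map $\xi\mapsto\delta\mathcal J$ is onto.* Otherwise there is a relation $\sum_i\langle Z^{(i)},\hat\xi(p_i)\rangle=0$ for all $\xi\in\mathfrak L$. We keep only the points that occur in it, so that each $Z^{(i)}$ is a nontrivial combination of the $Z_j(p_i)$, of degree $d_i$ say. The pairing is nondegenerate, so $\sum_i\Psi(p_i)^{-1}Z^{(i)}\Psi(p_i)=0$ for all $\lambda\neq0$. Therefore
$$\sum_i\operatorname{tr}\big(S(p_i)^{-1}Z^{(i)}S(p_i)\,Y(p_i)\big)=0 \tag{3.9}$$
for every solution $Y$ of (3.2) with $\eta=0$. In the eigenbasis $S=I+O(1/z)$, so
$$S(p_i)^{-1}Z^{(i)}S(p_i)=z^{d_i}\big(C_i+O(1/z)\big),$$
where $C_i$ is constant and not diagonal.

Let $\kappa\to\infty$ along a generic ray. Then one of the points, say $p_1$, satisfies
$$\operatorname{Re}\big(\kappa(x_1-x_i)+\kappa^5(t_1-t_i)\big)\ge c_0|\kappa|\qquad(i\ne1)$$
for some $c_0>0$ and all large $|\kappa|$. Choose $a\ne b$ with $(C_1)_{ba}\neq0$, and put $z=\kappa/(\omega^a-\omega^b)$.

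Apply Section 3.1 on the convex hull of the points, where $p_{ab}=p_1$. Prescribe $Y_{ab}(p_1)=1$ and let the other eight values be zero. By (3.3) and (3.4),
$$Y(p_i)=e^{\theta_{ab}(p_i)-\theta_{ab}(p_1)}E_{ab}+O(|z|^{5-3n}).$$
If $3n>5+\max_id_i-d_1$, the sum (3.9) equals $z^{d_1}\big((C_1)_{ba}+o(1)\big)$. This is a contradiction.

*(iv) Correction.* Choose families as in (i) whose variations $\delta\mathcal J$ form a basis, and concatenate them. We obtain a sequence of moves with a vector parameter $\tau$, which acts trivially at $\tau=0$. The resulting $\mathcal J$ is a smooth function of $\tau$ and of finitely many coefficients of the initial frame at the $p_i$. Its $\tau$-derivative is invertible at $\tau=0$ and the frame $(\Psi,T)$. The implicit function theorem and the continuity of moves now give

**Proposition 4:** *Let $(\Psi,T)$, $f$, the points $p_i$ and the order $r$ be as above, and let $m$ be large. Every frame sufficiently close to $(\Psi,T)$ in $\operatorname{dist}_m$ can be taken, by finitely many moves defined near $K$, to a frame with exactly the same vector $\mathcal J$ as $(\Psi,T)$. The corrected frame tends to $(\Psi,T)$ as the initial one does. If $f$ is $u$ or $v$, all the intermediate frames have $\phi\ne0$ on $K$.*

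### 3.4 The main result

Let $f_0$ and $f$ solve one of the three equations on an admissible domain $\Omega$. We replace the given compact set by its convex hull $K$, and join the two solutions by a smooth family.

For (1.1), the solutions $s^2f(sx,s^5t)$ join $f$ to zero. For (1.2) and (1.3), the solutions
$$f(0,0)+\frac{f(sx,s^5t)-f(0,0)}{s}$$
join $f$ smoothly to the linear solution $f(0,0)+xf_x(0,0)$, and their $x$-derivatives have no zeros. The same applies to $f_0$, and the two linear solutions can be joined through linear solutions. For (1.3) in the real case we first arrange that both $x$-derivatives are positive. This is allowed because $v\mapsto-v$ is a chain of regular steps, by Section 2.4.

We concatenate these families, with a parametrisation that is flat at the junctions. By Sections 2.2 and 2.3 the result lifts to a smooth family of frames, with $\phi$ nowhere zero in the cases (1.2) and (1.3).

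Apply Proposition 3 with $m$ large and with a small tolerance. In the cases (1.2) and (1.3), all frames in the resulting sequence then have $\phi\ne0$ on $K$. Correct the last frame by Proposition 4, and convert the moves into steps by Proposition 2. This proves

**Proposition 5:** *Let $f_0$ and $f$ be any two solutions of the same equation, (1.1), (1.2) or (1.3), on an admissible domain $\Omega$, in the real or the complex case. Let $K\subset\Omega$ be compact, let $\Sigma\subset K$ be finite, and let $r\in\mathbb N$ and $\varepsilon>0$. Then there is a finite chain $f_0,f_1,\dots,f_L$ of steps of Proposition 1, each regular on $K$, such that for all $i+j\le r$*
$$\max_K\big|\partial_x^i\partial_t^j(f_L-f)\big|<\varepsilon\qquad\text{and}\qquad \partial_x^i\partial_t^j(f_L-f)=0\ \text{ on }\Sigma .$$

**Remark 1:** Some condition on the domain is needed. By the Cauchy-Kovalevskaya theorem, (1.2) has a holomorphic solution near the circle $x=0$, $|t|=1$, with $u_x(0,t)=t$. A step that is regular on this circle multiplies $u_x$ by the square of a function without zeros, so it preserves the parity of the winding number of $u_x$. This solution therefore cannot be approximated from the seed $u=x$. We do not claim that admissibility is necessary, and we give no bound for the length $L$.

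**Remark 2:** The steps cannot in general be regular on all of $\Omega$. For the real seed $q=0$ on the plane, the function $B$ in (1.5) has $B_x=\pm\psi^4$ with $\psi_{xx}=0$. So $B$ is a polynomial of odd degree in $x$ and has a zero.

## 4 Solutions

The simplest frame is $(e^\Theta,I)$, with $q=0$ and $u=v=x$. One step (1.4a), with $w=x+c_1$, gives
$$\hat u=\tfrac15(x+c_1)^5-36t+c_2 .$$
Taking $B=\hat u$ in (1.5) then gives
$$\hat q=3\,\partial_x^2\ln\big((x+c_1)^5-180t+5c_2\big).$$
The Taylor coefficients of $e^\Theta$ in $\lambda$ are polynomials in $x$ and $t$. By (2.8), all frames obtained from it by moves have rational coefficients. So for this seed the function $f_L$ of Proposition 5 is rational.

The conclusion carries over to the Kupershmidt equation, which we write as
$$k_t=\big(k_{xxxx}+5k_xk_{xx}-5k^2k_{xx}-5kk_x^2+k^5\big)_x . \tag{4.1}$$
The expression in brackets is $a_x+ka$, with $q=2k_x-k^2$. On a convex domain, two quadratures therefore give a solution $v$ of (1.3) with $k=v_{xx}/v_x$. Conversely, (2.7) shows that every solution of (1.3) gives a solution of (4.1). Applying Proposition 5 to $v$, with $r+2$ in place of $r$, covers (4.1) as well, and we obtain

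**Proposition 6:** *Every solution of (1.1), (1.2), (1.3) or (4.1) on an admissible domain is a limit, with all derivatives and uniformly on compact sets, of solutions that are rational in $x$ and $t$. These are real in the real case. They can be chosen to agree with the given solution to any finite order at any finite set of points.*

Proposition 5 applies equally to the stationary solutions of (1.3) found in [1], for which $v_x^2$ is a polynomial in $v$ of degree at most four. On any rectangle free of poles of $v$ and zeros of $v_x$, each one of them generates a dense set of solutions of (1.3).

Finally, a single infinite chain suffices. Let $K$ be a closed rectangle in a real admissible domain $\Omega$, and choose a sequence of solutions that is dense, in $C^\infty(K)$, among all solutions on $\Omega$. Apply Proposition 5 to these targets in turn, each infinitely often, with $r\to\infty$ and $\varepsilon\to0$. At each stage take the last iterate as the new seed, on a small open rectangle containing $K$. From any seed we obtain one chain $f_0,f_1,f_2,\dots$, regular on $K$, such that every solution on $\Omega$ is the limit in $C^\infty(K)$ of a subsequence.
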